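\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gre}{\epsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}
\parskip=4pt

\title[Excited Young diagrams by removing a corner]
{Excited Young diagrams, corners, and a short proof of the
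Graham--Kreiman restriction formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Graham and Kreiman expressed the restriction of a Schubert structure sheaf
to a torus fixed point, in the equivariant $K$-theory of an ordinary,
Lagrangian, or maximal orthogonal Grassmannian, as a positive sum over
excited Young diagrams, and also over set-valued tableaux. We give a short
proof of both formulas which treats types $A$, $B$, $C$, and $D$ together.
It is an induction that removes one corner from the diagram of the fixed
point. It needs no reduced words, $0$-Hecke algebra, fully commutative
elements, or Gr\"obner degenerations, and it does not use the formula of
Graham and Willems. Apart from the Bruhat decomposition, the only fact about
Schubert varieties that we quote is their normality. The formulas for Hilbert
series and multiplicities follow.
\end{abstract}

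\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a short proof of the main results of Graham and Kreiman
\cite{GK}. Let $X=G/P$ be a Grassmannian, a Lagrangian Grassmannian, or a
maximal orthogonal Grassmannian, and let $T$ be a maximal torus of $G$. The
Schubert varieties $X^w$ and the $T$-fixed points $v$ of $X$ are both indexed
by Young diagrams, which are shifted in the isotropic cases. The class of
$\co_{X^w}$ in equivariant $K$-theory restricts at $v$ to a virtual character
$i_v^*[\co_{X^w}]$ of $T$, from which one can read off the character of the
tangent cone of $X^w$ at $v$. Graham and Kreiman showed that this restriction
is $(-1)^{l(w)}$ times a sum of products of factors $e^{-\gamma}-1$, with
$\gamma$ a positive root. The sum runs over the excited Young diagrams of the
shape of $w$ inside the shape of $v$, or equivalently over certain set-valued
tableaux.

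Excited Young diagrams go back to Kreiman \cite{Kre05}, \cite{Kre06} and to
Ikeda and Naruse \cite{IN09}, and set-valued tableaux to Buch \cite{Buc}.
Kreiman obtained the tableau formulas in types $A$ and $C$ from Gr\"obner
degenerations. The proof in \cite{GK} starts from the formula of Graham
\cite{Gra} and Willems \cite{Wil}, a sum over subwords of a reduced word with
a prescribed product in the $0$-Hecke algebra. It identifies these subwords
with excited diagrams by means of Stembridge's theory of fully commutative
elements \cite{Ste}, computes the root attached to each letter, and then
constructs a bijection with tableaux. Naruse and Okada \cite{NO} carried the
passage from subwords to excited diagrams over to all $d$-complete posets,
which makes it uniform in the type.

Our proof does not pass through words. Its one auxiliary object is a
\emph{labeling}: a color-preserving map $\phi$ from a set of boxes onto a
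shape, such that $\phi(a)<\phi(b)$ implies $a<b$. Labelings are set-valued
tableaux read backwards, and their domains are the excited diagrams. In a
labeling, a corner of the outer shape can carry only one label, and that
label can always be put there. This gives a recursion in the outer shape,
and it is the same as the recursion which a simple reflection imposes on the
classes $i_v^*[\co_{X^w}]$.

Several of the ingredients are known. The geometric recursion is a
left-handed form of that of Demazure \cite{Dem} and Kostant and Kumar
\cite{KK}. Left Demazure operators on $G/P$ are studied in \cite{MNS}, and
Ikeda and Naruse \cite{IN13} use divided difference equations to recognize
Schubert classes, arriving at different restriction formulas. Knutson
\cite{Knu} matches the right-handed recursion with the vertex decomposition
of subword complexes \cite{KM}, and Knutson, Miller, and Yong \cite{KMY08}
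decompose complexes of set-valued tableaux at the largest entry of a maximal
box. Our removal of a corner is a decomposition of this kind. The view of
boxes as roots and of shapes as inversion sets comes from Proctor \cite{Pro};
see also \cite{BS}. The map from tableaux to diagrams is that of
\cite{Kre05}, \cite{KMY09}, and \cite{GK}. What we add is the observation
that labelings connect the geometric recursion directly to both combinatorial
models, in all four types at once. We reprove each of these ingredients in
the form in which we use it.

The paper is arranged as follows. Section \ref{s.geometry} derives the
geometric recursion from an identity on $\PP^1$. Section \ref{s.labelings}
defines labelings and proves their recursion. Section \ref{s.applications}
compares the two, and obtains the restriction formulas in terms of excited
Young diagrams (Theorem \ref{t.eyd}) and set-valued tableaux (Theorem
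\ref{t.svt}), followed by the Hilbert series (Corollary \ref{c.hilbert}).
Appendix \ref{s.roots} fixes notation for the classical root systems.
Numbered references to \cite{GK} are to the arXiv version of February 2013.

\section{Equivariant $K$-theory of flag varieties and simple reflections}
\label{s.geometry}

\subsection{Schubert varieties}
Let $G$ be a connected complex semisimple group, with maximal torus $T$,
opposite Borel subgroups $B$ and $B^-$ containing $T$, and Weyl group $W$.
The roots of $B$ are the positive ones. Let $P\supset B$ be parabolic, let
$X=G/P$, and let $W^P$ be the set of minimal length coset representatives.
For $w\in W$, the Schubert variety $X^w$ is the closure of the $B^-$-orbit of
$wP$; it has codimension $l(w)$ if $w\in W^P$. For $v\in W$, write
$i_v^*:K_T(X)\to R(T)$ for restriction to the point $vP$. We quote the
following theorem \cite{RR}, \cite[Theorem 3.2.2]{BK}.

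\begin{Thm}\label{t.normal}
Every Schubert variety in $G/P$ is normal.
\end{Thm}

Fix a simple root $\ga$, with reflection $s$, and let
$Q=B^-\cup B^-sB^-$ be the corresponding minimal parabolic subgroup. Let
$w\in W^P$. The Bruhat decomposition gives $QX^w=X^w\cup X^{sw}$, and there
are two cases.
\begin{itemize}
\item If $w^{-1}\ga>0$, then $X^{sw}\subseteq X^w$. Thus $X^w$ is $Q$-stable,
and $sX^w=X^w$.
\item If $w^{-1}\ga<0$, then $sw\in W^P$ and $X^w\subsetneq X^{sw}=QX^w$.
\end{itemize}

\subsection{A recursion for restrictions to fixed points}

\begin{Lem}\label{l.p1}
If $w\in W^P$ and $w^{-1}\ga<0$, then in $K_T(X)$
\[
[\co_{X^w}]=e^{-\ga}[\co_{sX^w}]+(1-e^{-\ga})[\co_{X^{sw}}].
\]
\end{Lem}

\begin{proof}
Identify $Q/B^-$ with $\PP^1$, with fixed points $0=B^-$ and $\infty=sB^-$.
The coordinate function has weight $-\ga$ and divisor $0-\infty$.
Multiplication by it gives $[\co(-0)]=e^{-\ga}[\co(-\infty)]$, that is,
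\begin{equation}\label{e.p1}
[\co_0]=e^{-\ga}[\co_\infty]+(1-e^{-\ga})[\co_{\PP^1}].
\end{equation}
Let $Z=\{(qB^-,p)\mid p\in qX^w\}\subseteq\PP^1\times X$, and let $\pi$
denote the projection to $X$. The variety $Z$ is a locally trivial bundle
over $\PP^1$, with fibers $X^w$ over $0$ and $sX^w$ over $\infty$. If we pull
\eqref{e.p1} back to $Z$ and push it forward by $\pi$, we obtain the lemma,
provided that $\pi_*[\co_Z]=[\co_{X^{sw}}]$.

The map $\pi:Z\to X^{sw}$ is surjective and $Q$-equivariant. Its fiber over
$swP$ is a closed $T$-stable subset of $\PP^1$ which omits $0$, so it is the
single point $\infty$. The $B^-$-orbit of $swP$ is open in $X^{sw}$, so $\pi$
is birational, and Theorem \ref{t.normal} gives $\pi_*\co_Z=\co_{X^{sw}}$.
Finally, $R^k\pi_*$ vanishes on coherent sheaves on $\PP^1\times X$ for
$k\geq2$. Hence $R^1\pi_*\co_Z$ is a quotient of
$R^1\pi_*\co_{\PP^1\times X}=0$, and all higher direct images of $\co_Z$
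vanish.
\end{proof}

The recursion is simplest after twisting by $v^{-1}$. Define
\[
\Xi(w,v)=v^{-1}\cdot i_v^*[\co_{X^w}]\in R(T).
\]

\begin{Prop}\label{p.geometric}
Let $w\in W^P$ and $v\in W$, and put $\gb=-v^{-1}\ga$. Then
\[
\Xi(w,v)=
\begin{cases}
\Xi(w,sv)&\text{if }w^{-1}\ga>0,\\
e^{\gb}\,\Xi(w,sv)+(1-e^{\gb})\,\Xi(sw,sv)&\text{if }w^{-1}\ga<0.
\end{cases}
\]
\end{Prop}

\begin{proof}
For any $T$-stable subvariety $Y$, translation by $s$ shows that
$i_v^*[\co_{sY}]=s\cdot i_{sv}^*[\co_Y]$. Hence
$v^{-1}\cdot i_v^*[\co_{sX^u}]=\Xi(u,sv)$ for all $u$. In the first case, use
$X^w=sX^w$. In the second, apply $v^{-1}\cdot i_v^*$ to Lemma \ref{l.p1} and
use $X^{sw}=sX^{sw}$.
\end{proof}

\section{Colored diagrams and labelings}\label{s.labelings}

\subsection{Boxes and colors}
In each type we define a set $\Lambda$ of boxes $(i,j)$, where $i$ is the row
and $j$ is the column, and give each box a \textbf{color} $\kappa(i,j)$.
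\[
\begin{array}{lll}
\text{Type}&\Lambda&\kappa(i,j)\\[2pt]\hline\\[-9pt]
A&1\le i\le d,\ \ 1\le j\le n-d\quad&d+j-i\\[2pt]
B,\ C\quad&1\le i\le j\le n&n+i-j\\[2pt]
D&1\le i\le j\le n-1&n\text{ if $i=j$ is odd, otherwise }n-1+i-j
\end{array}
\]
Order $\Lambda$ by $(i,j)\le(k,l)$ if $i\le k$ and $j\le l$. A box can be
covered only by its neighbor to the right and its neighbor below. A
\textbf{shape} is a lower order ideal of $\Lambda$, that is, a Young diagram
in type $A$ and a shifted Young diagram otherwise. A \textbf{corner} of a
shape is a maximal element.

The box $(i,j)$ lies on diagonal $j-i$. Call two boxes \textbf{near} if their
diagonals differ by at most $1$. If $i<k$ and $j>l$, then
$(j-i)-(l-k)\geq2$. Therefore
\begin{equation}\label{e.near}
\text{near boxes are comparable.}
\end{equation}
Boxes of one color lie on one diagonal, so they form a chain, and none of
them covers another. In particular, a shape has at most one corner of each
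color.

\subsection{Labelings}

\begin{Def}
Let $\gl$ and $\mu$ be shapes. A \textbf{$\gl$-labeling in $\mu$} is a
color-preserving surjection $\phi:C\to\gl$, where $C\subseteq\mu$, such that
for $a,b\in C$
\begin{equation}\label{e.label}
\phi(a)<\phi(b)\ \Longrightarrow\ a<b.
\end{equation}
We call $C$ the \textbf{support} of $\phi$ and $\phi(a)$ the \textbf{label}
of $a$.
\end{Def}

Since $\phi$ is onto, it is enough to check \eqref{e.label} when $\phi(b)$
covers $\phi(a)$. In that case $a$ and $b$ are near, because each lies on the
diagonal of its label.

Take a variable $z_b$ for each $b\in\Lambda$, and define
\[
F(\gl,\mu)=\sum_{\phi:C\to\gl}\ \prod_{b\in C}z_b,
\]
the sum being over all $\gl$-labelings in $\mu$.

\begin{Prop}\label{p.corner}
Let $c$ be a corner of $\mu$, and let $\nu=\mu\setminus c$. If $\gl$ has no
corner of color $\kappa(c)$, then $F(\gl,\mu)=F(\gl,\nu)$. If $x$ is a corner
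of $\gl$ of color $\kappa(c)$, then
\[
F(\gl,\mu)=(1+z_c)\,F(\gl,\nu)+z_c\,F(\gl\setminus x,\nu).
\]
\end{Prop}

\begin{proof}
The labelings whose support omits $c$ contribute $F(\gl,\nu)$. If $c$ has a
label, that label is a corner of $\gl$, since a box with a larger label would
be larger than $c$. This proves the first assertion. In the second case it
shows that the label of $c$ is $x$, so erasing $c$ leaves a $\gl$-labeling or
a $(\gl\setminus x)$-labeling in $\nu$.

Conversely, take a labeling $\phi$ in $\nu$ of either kind, and give $c$ the
label $x$. No label is larger than $x$. If $x$ covers $\phi(a)$, then $a$ is
near $c$, so $a<c$ by \eqref{e.near} and the maximality of $c$. The result is
therefore a $\gl$-labeling in $\mu$.
\end{proof}

\section{Applications to the ordinary, orthogonal, and Lagrangian
Grassmannians}\label{s.applications}

In type $A$, let $G=\SL_n(\C)$ and $1\le d<n$. In types $B$, $C$, and $D$,
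let $G$ be $\SO_{2n+1}(\C)$, $\Sp_{2n}(\C)$, and $\SO_{2n}(\C)$ respectively,
and put $d=n$. Let $P$ be the maximal parabolic subgroup attached to $\ga_d$.
We write elements of $W$ as permutations, as in Appendix \ref{s.roots}.

\subsection{Permutations, roots, and Young diagrams}
Put $j^*=j+1$ in type $D$, and $j^*=j$ in the other types. Attach to each box
of $\Lambda$ the root
\[
\gb_{(i,j)}=\gre_{d+1-i}-\gre_{d+j^*},
\]
which is to be halved if $i=j$ in type $B$. This lists, once each, the
positive roots that are not roots of the Levi factor of $P$. Thus $v\in W$
lies in $W^P$ exactly when its inversion set
$I(v)=\{\gamma>0\mid v\gamma<0\}$ consists of roots $\gb_b$.

The shape of $v\in W^P$ is
\[
D(v)=\{(i,j)\in\Lambda\mid j^*\le v_{d+1-i}-(d+1-i)\}.
\]
This is the Young diagram or shifted Young diagram used in \cite{GK}. The
number $v_{d+1-i}-(d+1-i)$ counts the terms of the increasing sequence
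$v_{d+1},v_{d+2},\ldots$ which are less than $v_{d+1-i}$. So $(i,j)\in D(v)$
if and only if $v_{d+j^*}<v_{d+1-i}$, and we get
\begin{equation}\label{e.inversions}
I(v)=\{\gb_b\mid b\in D(v)\}.
\end{equation}
In particular $|D(v)|=l(v)$, and $D(v)$ determines $v$. Every shape is of the
form $D(v)$, since the shapes and the elements of $W^P$ are equally numerous:
$\binom nd$ in type $A$, $2^n$ in types $B$ and $C$, and $2^{n-1}$ in
type $D$.

\begin{Lem}\label{l.descent}
Let $v\in W^P$. Then $v^{-1}\ga_k<0$ if and only if $D(v)$ has a corner $c$
of color $k$. In that case $v\gb_c=-\ga_k$, $s_kv\in W^P$, and
$D(s_kv)=D(v)\setminus c$.
\end{Lem}

\begin{proof}
If $v^{-1}\ga_k<0$, then $-v^{-1}\ga_k\in I(v)$, so it equals $\gb_c$ for
some $c\in D(v)$, and $I(s_kv)=I(v)\setminus\gb_c$. Hence $s_kv\in W^P$ has
shape $D(v)\setminus c$, and $c$ is a corner. Conversely, if $c$ is a corner,
write $D(v)\setminus c=D(u)$. By \eqref{e.inversions}, the only inversion of
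$vu^{-1}$ is $u\gb_c$. So $vu^{-1}$ is a simple reflection $s_k$, and
$v\gb_c=-\ga_k$.

It remains to show that if $c=(i,j)$ is a corner and $v\gb_c=-\ga_k$, then
$k=\kappa(c)$. The root $\ga_k$ is a positive multiple of $\gre_q-\gre_p$,
where $q=v_{d+j^*}$ and $p=v_{d+1-i}$. Since $c$ ends its row,
$p=d+1+j^*-i$. Unless $i=j$ in type $D$, the list of simple roots in Appendix
\ref{s.roots} forces $q=p-1$, which gives $k=\kappa(c)$. If $i=j$ in type
$D$, then $p=n+2$ and $q\in\{n,n+1\}$. Among $v_1,\ldots,v_n$, exactly $i$
entries are at least $n+2$, and an even number exceed $n$. So $n+1$ occurs
among them if $i$ is odd, and $n$ occurs if $i$ is even. As $q$ does not
occur, $q=n$ and $k=n$ for $i$ odd, while $q=n+1$ and $k=n-1$ for $i$ even.
\end{proof}

\subsection{Restriction formula in terms of excited Young diagrams}
For a box $b=(i,j)$, let $b^+$ be the next box of the same color, if there is
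one. Thus $b^+=(i+1,j+1)$, except that $(i,i)^+=(i+2,i+2)$ in type $D$. Let
$C$ be a subset of a shape $\mu$. Call $b\in C$ \textbf{free} if $b^+\in\mu$
and $C$ contains no box $a$ near $b$ with $b<a\le b^+$. Explicitly, the boxes
which must be absent from $C$ are
\[
\begin{array}{ll}
(i,i+1),\ (i+1,i+1)&\text{if $i=j$ in type $B$ or $C$,}\\
(i,i+1),\ (i+1,i+1),\ (i+1,i+2),\ (i+2,i+2)&\text{if $i=j$ in type $D$,}\\
(i,j+1),\ (i+1,j),\ (i+1,j+1)&\text{otherwise.}
\end{array}
\]
An \textbf{excitation} at a free box $b$ replaces $C$ by
$(C\setminus b)\cup b^+$ (type 1) or by $C\cup b^+$ (type 2). For a shape
$\gl\subseteq\mu$, the set $\ce_\gl(\mu)$ of \textbf{excited Young diagrams}
consists of the subsets of $\mu$ that can be reached from $\gl$ by
excitations. These are the definitions of \cite[Sections 4.2 and 5.3]{GK}. We
let $\ce_\gl(\mu)$ be empty if $\gl\not\subseteq\mu$.

\begin{Thm}[{Graham--Kreiman \cite[Theorems 4.5 and 5.6]{GK}}]\label{t.eyd}
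Let $v,w\in W^P$, and put $\gl=D(w)$ and $\mu=D(v)$. Then
\[
i_v^*[\co_{X^w}]=(-1)^{l(w)}\sum_{C\in\ce_\gl(\mu)}\
\prod_{b\in C}\left(e^{v\gb_b}-1\right).
\]
For $(i,j)\in\mu$, the exponent $v\gb_{(i,j)}$ is the negative root
\begin{align*}
A&:\ \ \gre_{v_{d+1-i}}-\gre_{v_{d+j}},&
B&:\ \ -2^{-\delta_{ij}}(\gre_{v_{n+i}}+\gre_{v_{n+j}}),\\
C&:\ \ -(\gre_{v_{n+i}}+\gre_{v_{n+j}}),&
D&:\ \ -(\gre_{v_{n+i}}+\gre_{v_{n+j+1}}).
\end{align*}
\end{Thm}

\begin{example}\label{ex.C}
In type $C$ with $n=4$, let $v=(2,\bar4,\bar3,\bar1,1,3,4,\bar2)$ and
$w=(1,2,\bar4,\bar3,3,4,\bar2,\bar1)$. The row lengths of $\mu$ and $\gl$ are
$(4,2,1)$ and $(2,1)$. Removing the corners of $\mu$ one at a time by
Proposition \ref{p.corner}, beginning with $(1,4)$, $(3,3)$, and $(2,3)$,
gives
\[
F(\gl,\mu)=(1+z_{33})z_{11}z_{12}z_{22}
+z_{33}\bigl((1+z_{23})z_{11}z_{12}
+z_{23}(z_{11}+z_{22}+z_{11}z_{22})\bigr).
\]
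The seven monomials are the seven excited diagrams. Substituting
$z_b=e^{v\gb_b}-1$ and changing the sign recovers the type $C$ answer in
\cite[Example 5.8]{GK}.
\end{example}

The next proposition accounts for the first remark in this example. It is
proved in Section \ref{ss.support}.

\begin{Prop}\label{p.support}
Taking supports is a bijection from the $\gl$-labelings in $\mu$ to
$\ce_\gl(\mu)$.
\end{Prop}

\subsubsection{Proof of Theorem \ref{t.eyd}}
Set $z_b=e^{\gb_b}-1$. We claim that for all $v,w\in W^P$,
\begin{equation}\label{e.main}
(-1)^{l(w)}\,\Xi(w,v)=F(D(w),D(v)),
\end{equation}
and use induction on $l(v)$. If $v=1$, then $vP$ lies in the open
$B^-$-orbit and $D(v)$ is empty, so both sides are $1$ for $w=1$ and $0$
otherwise.

If $v\ne1$, choose a corner $c$ of $D(v)$, of color $k$ say. By Lemma
\ref{l.descent}, $-v^{-1}\ga_k=\gb_c$ and $D(s_kv)=D(v)\setminus c$. By the
same lemma, $w^{-1}\ga_k<0$ exactly when $D(w)$ has a corner $x$ of color
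$k$, and then $D(s_kw)=D(w)\setminus x$. Now $e^{\gb_c}=1+z_c$, and
$(-1)^{l(w)}(1-e^{\gb_c})=(-1)^{l(s_kw)}z_c$. So the recursion of Proposition
\ref{p.geometric} for the left side of \eqref{e.main} coincides with the
recursion of Proposition \ref{p.corner} for the right side. This proves the
claim.

Applying $v$ to \eqref{e.main} and using Proposition \ref{p.support} gives
the formula. The exponents are negative by \eqref{e.inversions}, and the
expressions for them follow from the definition of $\gb_b$, since
$\gre_{v_{n+1-i}}=-\gre_{v_{n+i}}$ in types $B$, $C$, and $D$.
\qed

\subsubsection{Proof of Proposition \ref{p.support}}\label{ss.support}

\emph{A labeling is determined by its support.} Suppose that two
$\gl$-labelings $\phi\neq\psi$ have the same support, and let $c$ be a
minimal box at which they differ. The two labels of $c$ have the same color,
so we may assume that $\phi(c)<y<\psi(c)$ for some $y\in\gl$. Choose $a$ with
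$\psi(a)=y$. Then $a<c$ by \eqref{e.label} for $\psi$. By minimality
$\phi(a)=y$, so $a>c$ by \eqref{e.label} for $\phi$, a contradiction.

\emph{Every excited diagram is a support.} The set $\gl$ supports the
identity labeling. Let $b$ be free in the support of $\phi$, and give $b^+$
the label $x=\phi(b)$. If $\phi(a)<x$, then $a<b<b^+$. If $\phi(a)$ covers
$x$, then $a>b$, and $a$ is near both $b$ and $b^+$. Since $b$ is free,
$a\not\le b^+$, so $a>b^+$ by \eqref{e.near}. We have thus obtained a
labeling, and it remains one if $b$ is erased.

\emph{Every support is an excited diagram.} Let $\phi:C\to\gl$ be a labeling.
We use induction on the sum of the row numbers of the boxes of $C$. If $\phi$
fixes every box, then $C=\gl$. Otherwise, let $c$ be a minimal box of $C$
whose label $x$ differs from $c$. Thus
\begin{equation}\label{e.fixed}
\phi(a)=a\quad\text{for all }a\in C\text{ with }a<c.
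\end{equation}
If $c<x$, then $c\in\gl$, so $c=\phi(a)$ for some $a$; but then $a<c$ by
\eqref{e.label}, contrary to \eqref{e.fixed}. Hence $x<c$, and $c=b^+$ for
some box $b\geq x$. No $a\in C$ satisfies $x<a<c$, since \eqref{e.fixed}
would give $\phi(c)<\phi(a)$ and so $c<a$.

Now erase $c$ and give $b$ the label $x$. (If $b$ is already in $C$, then
$b=x$ by the last paragraph, and it already has this label.) The result is a
labeling: if $\phi(a)>x$, then $a>c>b$, and if $\phi(a)<x$, then $a<c$, so
$a=\phi(a)<x\le b$. Its support $C'=(C\setminus c)\cup b$ is an excited
diagram by induction. The box $b$ is free in $C'$, and an excitation at $b$
produces $C$; it is of type 2 if $b\in C$ and of type 1 if not.
\qed

\subsection{Restriction formula in terms of set-valued tableaux}
A \textbf{set-valued tableau} $\tau$ of shape $\gl$ assigns to each
$(i,j)\in\gl$ a nonempty set $\tau(i,j)$ of positive integers, so that the
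entries of a box are at most those of its neighbor to the right, and less
than those of its neighbor below. Let $\ct_\gl(\mu)$ be the set of such
tableaux for which $(r,r+j-i)\in\mu$ whenever $r\in\tau(i,j)$. In type $D$ we
also require that every entry of $\tau(i,i)$ be congruent to $i$ modulo $2$.

\begin{Thm}[{Graham--Kreiman \cite[Theorems 4.15 and 5.17]{GK}}]\label{t.svt}
With the notation of Theorem \ref{t.eyd},
\[
i_v^*[\co_{X^w}]=(-1)^{l(w)}\sum_{\tau\in\ct_\gl(\mu)}\ \prod_{(i,j)\in\gl}\
\prod_{r\in\tau(i,j)}\left(e^{v\gb_{(r,\,r+j-i)}}-1\right).
\]
\end{Thm}

\begin{proof}
Replace each entry $r\in\tau(i,j)$ by the box $(r,r+j-i)$. The conditions
defining $\ct_\gl(\mu)$ say that this box lies in $\mu$ and has the color of
$(i,j)$. We have $(r,r+k)<(r',r'+k+1)$ if and only if $r\le r'$, and
$(r,r+k)<(r',r'+k-1)$ if and only if $r<r'$. So the row and column
inequalities say that when $y$ covers $x$ in $\gl$, every box assigned to $x$
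is less than every box assigned to $y$. The same then holds whenever $x<y$,
and in particular no box is assigned twice. Thus the elements of
$\ct_\gl(\mu)$ are exactly the $\gl$-labelings in $\mu$, each described by
its fibers. The theorem follows from \eqref{e.main}.
\end{proof}

\begin{Rem}
The parity condition in type $D$ is not written in the definition in
\cite[Section 5.5]{GK}, although the tableaux displayed there obey it. It is
needed: for row lengths $\gl=(1)$ and $\mu=(2,1)$ there is one excited
diagram, but without the condition there would be three tableaux. In type
$B$, the subscripts of $v$ in \cite[Theorem 5.17]{GK} exceed ours by one,
which corresponds to writing $v$ as a permutation of $2n+1$ letters.
\end{Rem}

\subsection{Hilbert series, Hilbert polynomials, and multiplicities}
Assume that $vP\in X^w$. Let $H(t)$ be the Hilbert series of the associated
graded ring of the local ring of $X^w$ at $vP$. Put $d_w=\dim X^w$, and let
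$m_k$ be the number of diagrams in $\ce_\gl(\mu)$ with $|\gl|+k$ boxes, or
equivalently of tableaux in $\ct_\gl(\mu)$ with $|\gl|+k$ entries. The
following formulas are those of \cite{GK}; in type $A$ see also \cite{LY}.

\begin{Cor}\label{c.hilbert}
In types $A$, $C$, and $D$,
\[
H(t)=\sum_k\frac{(-1)^km_k}{(1-t)^{d_w-k}},
\]
and the multiplicity of $X^w$ at $vP$ is $m_0$. If $X^w$ is not a point, the
Hilbert function is the polynomial
$r\mapsto\sum_k(-1)^km_k\binom{r+d_w-k-1}{d_w-k-1}$ for all $r\geq0$.
\end{Cor}

\begin{proof}
The translate by $v$ of the open $B^-$-orbit is $T$-equivariantly a vector
space, with origin $vP$ and coordinate functions of weights $v\gb_b$,
$b\in\Lambda$. For $\gamma$ in the root lattice, let $\theta(\gamma)$ be the
coefficient of $\ga_d$ in $v^{-1}\gamma$. In these types $\theta(v\gb_b)=1$
for all $b$. The ideal of $X^w$ in this chart is spanned by weight vectors,
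so it is homogeneous, and the coordinate ring is the associated graded ring
in question. Take an equivariant finite free resolution of it. The
alternating sum of the characters of the generators is $i_v^*[\co_{X^w}]$,
and under $e^\gamma\mapsto t^{\theta(\gamma)}$ it becomes
$(1-t)^{|\Lambda|}H(t)$. Theorem \ref{t.eyd} now gives the formula for
$H(t)$, since $d_w=|\Lambda|-|\gl|$, and the multiplicity is read from the
pole of highest order.

After an excitation at $(i,j)$, the box $(i,j+1)$ is absent. So if
$\gl\ne\Lambda$, no excited diagram equals $\Lambda$, and every exponent
$d_w-k$ which occurs is positive. The binomial series gives the last
assertion.
\end{proof}

For the pair in Example \ref{ex.C} we get $H(t)=4(1-t)^{-7}-3(1-t)^{-6}$. As
in \cite{GK}, Hilbert series in type $B_n$ are obtained from those in type
$D_{n+1}$, because the two Grassmannians are isomorphic, compatibly with
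their Schubert varieties and fixed points \cite[Section 1.3]{RU}.

\appendix

\section{The classical root systems and Weyl groups}\label{s.roots}

In type $A$, the group $W$ is $S_n$, and the simple roots are
$\ga_k=\gre_k-\gre_{k+1}$ for $1\le k<n$.

In types $B$, $C$, and $D$ there is one more simple root $\ga_n$, equal to
$\gre_n$, $2\gre_n$, and $\gre_{n-1}+\gre_n$ respectively. Put
$\bar m=2n+1-m$ and $\gre_{\bar m}=-\gre_m$. Then $W$ consists of the
$v\in S_{2n}$ with $v_{\bar m}=\overline{v_m}$ for all $m$, subject in type
$D$ to the condition that an even number of $v_1,\ldots,v_n$ exceed $n$. We
have $\gre_{n+k}-\gre_{n+k+1}=\ga_{n-k}$ for $1\le k<n$. In types $B$ and
$C$, $\gre_n-\gre_{n+1}$ is a positive multiple of $\ga_n$.

In all types, $s_k$ is the reflection in $\ga_k$, and $v\gre_m=\gre_{v_m}$.
The set $W^P$ consists of the $v\in W$ with $v_1<\cdots<v_d$ and
$v_{d+1}<v_{d+2}<\cdots$. Every root is a positive multiple of some
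$\gre_q-\gre_p$, and it is positive if and only if $q<p$. If it is simple,
then $q=p-1$, except that in type $D$ the root $\ga_n$ arises from
$(q,p)=(n-1,n+1)$ and $(n,n+2)$.

\begin{thebibliography}{KMY09}

\bibitem[BK05]{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and
representation theory}, Progr. Math., vol. 231, Birkh\"auser, 2005.

\bibitem[Buc02]{Buc}
A.~S. Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of
Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem[BS16]{BS}
A.~S. Buch and M.~J. Samuel, \emph{$K$-theory of minuscule varieties},
J. Reine Angew. Math. \textbf{719} (2016), 133--171.

\bibitem[Dem74]{Dem}
M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974),
53--88.

\bibitem[Gra02]{Gra}
W.~Graham, \emph{Equivariant $K$-theory and Schubert varieties}, preprint,
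2002.

\bibitem[GK15]{GK}
W.~Graham and V.~Kreiman, \emph{Excited Young diagrams, equivariant
$K$-theory, and Schubert varieties}, Trans. Amer. Math. Soc. \textbf{367}
(2015), 6597--6645; arXiv:1302.3009.

\bibitem[IN09]{IN09}
T.~Ikeda and H.~Naruse, \emph{Excited Young diagrams and equivariant Schubert
calculus}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5193--5221.

\bibitem[IN13]{IN13}
T.~Ikeda and H.~Naruse, \emph{$K$-theoretic analogues of factorial Schur $P$-
and $Q$-functions}, Adv. Math. \textbf{243} (2013), 22--66.

\bibitem[Knu08]{Knu}
A.~Knutson, \emph{Schubert patches degenerate to subword complexes},
Transform. Groups \textbf{13} (2008), 715--726.

\bibitem[KM04]{KM}
A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups},
Adv. Math. \textbf{184} (2004), 161--176.

\bibitem[KMY08]{KMY08}
A.~Knutson, E.~Miller, and A.~Yong, \emph{Tableau complexes},
Israel J. Math. \textbf{163} (2008), 317--343.

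\bibitem[KMY09]{KMY09}
A.~Knutson, E.~Miller, and A.~Yong, \emph{Gr\"obner geometry of vertex
decompositions and of flagged tableaux}, J. Reine Angew. Math. \textbf{630}
(2009), 1--31.

\bibitem[KK90]{KK}
B.~Kostant and S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag
varieties}, J. Differential Geom. \textbf{32} (1990), 549--603.

\bibitem[Kre05]{Kre05}
V.~Kreiman, \emph{Schubert classes in the equivariant $K$-theory and
equivariant cohomology of the Grassmannian}, arXiv:math/0512204.

\bibitem[Kre06]{Kre06}
V.~Kreiman, \emph{Schubert classes in the equivariant $K$-theory and
equivariant cohomology of the Lagrangian Grassmannian}, arXiv:math/0602245.

\bibitem[LY12]{LY}
L.~Li and A.~Yong, \emph{Some degenerations of Kazhdan--Lusztig ideals and
multiplicities of Schubert varieties}, Adv. Math. \textbf{229} (2012),
633--667.

\bibitem[MNS20]{MNS}
L.~C. Mihalcea, H.~Naruse, and C.~Su, \emph{Left Demazure--Lusztig operators
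on equivariant (quantum) cohomology and $K$-theory}, arXiv:2008.12670.

\bibitem[NO19]{NO}
H.~Naruse and S.~Okada, \emph{Skew hook formula for $d$-complete posets via
equivariant $K$-theory}, Algebr. Comb. \textbf{2} (2019), 541--571.

\bibitem[Pro84]{Pro}
R.~A. Proctor, \emph{Bruhat lattices, plane partition generating functions,
and minuscule representations}, European J. Combin. \textbf{5} (1984),
331--350.

\bibitem[RU10]{RU}
K.~N. Raghavan and S.~Upadhyay, \emph{Hilbert functions of points on Schubert
varieties in orthogonal Grassmannians}, J. Algebraic Combin. \textbf{31}
(2010), 355--409.

\bibitem[RR85]{RR}
S.~Ramanan and A.~Ramanathan, \emph{Projective normality of flag varieties
and Schubert varieties}, Invent. Math. \textbf{79} (1985), 217--224.

\bibitem[Ste96]{Ste}
J.~R. Stembridge, \emph{On the fully commutative elements of Coxeter groups},
J. Algebraic Combin. \textbf{5} (1996), 353--385.

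\bibitem[Wil06]{Wil}
M.~Willems, \emph{$K$-th\'eorie \'equivariante des tours de Bott. Application
\`a la structure multiplicative de la $K$-th\'eorie \'equivariante des
vari\'et\'es de drapeaux}, Duke Math. J. \textbf{132} (2006), 271--309.

\end{thebibliography}

\end{document}
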